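\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\epf}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Ornstein--Uhlenbeck limit of gradient stochastic dynamics with singular pair potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equilibrium density fluctuations of Brownian particles in $\R^d$, $d\ge1$, with a pair potential $\phi$ of Ruelle type. Grothaus, Kondratiev, Lytvynov and R\"ockner showed that these fluctuations converge to a generalized Ornstein--Uhlenbeck process, provided a conjecture on the time averages of the generators is true. We prove their conjecture in the whole low activity high temperature regime under one additional hypothesis, which holds whenever $\nabla\phi(x)=O(|x|^{-2})$ at infinity. The potential may be singular, partly attractive and of infinite range; in particular, the Lennard--Jones potential is covered. More generally, we derive convergence in law from a Poincar\'e inequality for an auxiliary birth-and-death dynamics of clusters. For certain repulsive potentials this gives the limit at every activity.
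\end{abstract}

\maketitle

\section{Introduction}

The gradient stochastic dynamics $({\bf X}(t))_{t\ge0}$ models a suspension of infinitely many interacting Brownian particles. It is a weak solution of
\begin{equation}\label{sde}
dx(t)=-\sum_{y(t)\in{\bf X}(t),\,y(t)\ne x(t)}\nabla\phi(x(t)-y(t))\,dt+\sqrt2\,dB^x(t),\qquad x(t)\in{\bf X}(t),
\end{equation}
where the inverse temperature is included in the pair potential $\phi$. We start it in a translation invariant Gibbs measure $\mu$ with activity $z$ and density $\rho$, and observe the field
\[
{\bf X}_\epsilon(t,f):=\epsilon^{d/2}\Big(\sum_{x\in{\bf X}(\epsilon^{-2}t)}f(\epsilon x)-\rho\,\epsilon^{-d}\int f\,dx\Big),\qquad f\in{\mathcal D}:=C_0^\infty(\R^d).
\]
In a fluid phase one expects ${\bf X}_\epsilon$ to converge, as $\epsilon\to0$, to the stationary solution of
\begin{equation}\label{ou}
d{\bf Y}(t)=\frac{\rho}{\chi}\,\Delta{\bf Y}(t)\,dt+\sqrt{2\rho}\,d{\bf W}(t).
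\end{equation}
Here $\chi$ is the compressibility and ${\bf W}$ is a Brownian motion with covariance operator $-\Delta$.

The problem goes back to T.~Brox \cite{Br80} and H.~Rost \cite{Ro}. Its difficulty is that the drift of ${\bf X}_\epsilon$ is not a linear function of ${\bf X}_\epsilon$, and can become one only after averaging in time. This replacement is called the Boltzmann--Gibbs principle, see \cite{BR84}. The strongest unconditional result for \eqref{sde} known to us is due to H.~Spohn \cite{Sp86}. He treats non-negative superstable potentials of class $C^3$ and finite range, with $z\int(1-e^{-\phi})\,dx\le0.28/e$. He also assumes an essential self-adjointness property; for the related restriction $d\le3$ see the discussion in \cite{GKLR}. The quantitative results of \cite{GMN} concern a different class of diffusions, which are reversible for Poisson measures.

M.~Grothaus, Yu.~Kondratiev, E.~Lytvynov and M.~R\"ockner \cite{GKLR} considered singular potentials with a negative part and infinite range, in the low activity high temperature (LA-HT) regime
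\begin{equation}\label{UI}
z\,e^{2B}\int|e^{-\phi}-1|\,dx<e^{-1},
\end{equation}
where $B$ is a stability constant. They proved tightness and convergence of the Dirichlet forms on cylinder functions. They also showed that the generators do not in general converge in $L^2$. Convergence in law, their Theorem 6.7, is conditional on the Boltzmann--Gibbs principle, their Conjecture 6.5.

We prove this conjecture, and hence convergence in law, adding to its hypotheses only
\begin{equation}\label{V}
\int|x|^2|\nabla\phi(x)|^2e^{-\phi(x)}\,dx<\infty .
\end{equation}
At the same time we replace \eqref{UI} by the weaker condition
\begin{equation}\label{LA}
z\,e^{B}C_\phi<\exp(-C^-/C_\phi),\qquad C^\pm:=\int(1-e^{-\phi^\pm})\,dx,\quad C_\phi:=C^++C^-.
\end{equation}

The proof has three steps. First we turn the attractive part of $\phi$ into random bonds. The resulting clusters form a purely repulsive gas, which satisfies a Poincar\'e inequality under \eqref{LA}, see Theorem \ref{thP}. Next we use this inequality to approximate every local observable, on the level of fluctuations, by a divergence with respect to the insertion of clusters, see Proposition \ref{dense}. Finally we show that a function of small Dirichlet energy responds to the insertion of a cluster, in a weak sense, by a constant times the size of the cluster, see Theorem \ref{BG}. Neither the equivalence of ensembles nor a spectral gap for \eqref{sde} is used.

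Several tools are borrowed. Viewing the Boltzmann--Gibbs principle as a statement on the slow vectors in a space of fluctuation fields is the approach of \cite{BR84}, \cite{Sp86}. The bonds are of Fortuin--Kasteleyn type, cf.~\cite{GH96}, and gases of clusters appear in \cite{Mu75}. Birth-and-death dynamics of polymers under a subcriticality condition come from \cite{FFG}. Lemma \ref{iso} is a version of the coercivity identity of \cite{KL05}, \cite{BCDP}, \cite{KKO}. The constant $C_\phi$ is that of \cite{PY}.

In summary, we obtain the following.
\begin{itemize}
\item Conjecture 6.5 of \cite{GKLR} holds under \eqref{V}, see Corollary \ref{conj}.
\item The scaled processes converge in law to \eqref{ou} in every dimension, without any assumption of essential self-adjointness, see Theorem \ref{main}.
\item Both results hold beyond the LA-HT regime, and for some singular repulsive potentials at all activities, see Theorem \ref{thP}.
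\end{itemize}
The conjecture remains open for potentials violating \eqref{V}. As in \cite{GKLR}, hard cores are not treated, and we obtain no rate of convergence.

\section{Gibbs states and stochastic dynamics}

\subsection{Potentials and Gibbs measures}

Let $\Gamma$ be the space of locally finite configurations in $\R^d$. We regard them as counting measures, write unions as sums, and put $\la f,\gamma\ra:=\sum_{x\in\gamma}f(x)$. On finite configurations we have the measure $d_z\eta:=\sum_n\frac{z^n}{n!}dx_1\cdots dx_n$. For an even measurable $\phi:\R^d\to\R\cup\{\infty\}$ set
\[
E(\eta):=\sum_{\{x,y\}\subset\eta}\phi(x-y),\qquad W(\eta|\gamma):=\sum_{x\in\eta,\,y\in\gamma}\phi(x-y).
\]
Let $\eta_j$ be the part of $\eta$ in the unit cube centered at $j\in{\mathbb Z}^d$. The following conditions, taken from \cite{GKLR}, are assumed throughout.
\begin{description}
\item[(SS)] $E(\eta)\ge\sum_j(A|\eta_j|^2-B'|\eta_j|)$ for some $A>0$, $B'\ge0$.
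\item[(LR)] $W(\eta|\eta')\ge-\sum_{j,j'}\varpi(|j-j'|_\infty)|\eta_j||\eta'_{j'}|$ whenever $\eta,\eta'$ occupy different cubes, where $\varpi$ is decreasing and $\sum_j\varpi(|j|_\infty)<\infty$.
\item[(I)] $b:=1-e^{-\phi}$ is integrable.
\item[(D)] $e^{-\phi}$ is weakly differentiable on $\R^d$, $\phi\in W^{1,1}_{\rm loc}(\R^d\setminus\{0\})$, and $\nabla\phi\in L^1\cap L^2(e^{-\phi}dx)$.
\item[(LS)] For tempered $\gamma$ and bounded open $\Lambda$, the sum $\sum_{y\in\gamma\setminus\Lambda}\nabla\phi(\cdot-y)$, taken over increasing centered cubes, converges in $L^1_{\rm loc}(\Lambda)$.
\end{description}
We use (LS) only through Theorem \ref{AKR}. Fix $B\ge0$ with $E(\eta)\ge-B|\eta|$ for all finite $\eta$. Note that $\phi$ is finite a.e., that $\phi^-$ and $b$ are bounded and integrable, and that $\nabla b=e^{-\phi}\nabla\phi\in L^1\cap L^2(dx)$.

Gibbs measures are always tempered in the sense of \cite{Ru70}. Their correlation functions obey the Ruelle bound $\rho^{(n)}\le\xi^n$, and by \cite{NZ79}, for $h\ge0$,
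\begin{equation}\label{gnz}
\E\sum_{\eta\subset\gamma\ {\rm finite}}h(\eta,\gamma-\eta)=\int\E\big[e^{-E(\eta)-W(\eta|\gamma)}h(\eta,\gamma)\big]\,d_z\eta .
\end{equation}
The finite volume measures $\mu_\Lambda$ with empty boundary condition are relatively compact for convergence on bounded local functions. Their limit points as $\Lambda\nearrow\R^d$ are Gibbs measures, see \cite[Section 5]{Ru70}. We write $\|\cdot\|$ for the $L^2$-norm of a random variable and $\|\cdot\|_p$ for the norm of $L^p(\R^d)$.

\subsection{Dirichlet form and scaling}

Let ${\mathcal F}C_b^\infty$ consist of the smooth functions, bounded with all derivatives, of finitely many variables $\la f_j,\gamma\ra$, $f_j\in{\mathcal D}$. On this space define ${\mathcal E}(u,u):=\E\sum_{x\in\gamma}|\nabla_xu|^2$. We quote \cite[Sections 4 and 5]{AKR} and \cite{MR00}; see also \cite[Sections 3 and 6]{GKLR}.

\begin{theorem}\label{AKR}
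For every Gibbs measure $\mu$ the form ${\mathcal E}$ is closable in $L^2(\mu)$. Its closure, with generator $-H$, is associated with a conservative $\mu$-reversible diffusion $({\bf X}(t))_{t\ge0}$, where multiple points are allowed if $d=1$. For $f\in{\mathcal D}$ we have $\la f,\cdot\ra\in D(H)$ and
\[
-H\la f,\cdot\ra=\la\Delta f,\gamma\ra-\sum_{\{x,y\}\subset\gamma}\nabla\phi(x-y)\cdot(\nabla f(x)-\nabla f(y)).
\]
The martingale part of $\la f,{\bf X}(t)\ra$ has bracket $2\int_0^t\la|\nabla f|^2,{\bf X}(s)\ra\,ds$.
\end{theorem}

For translation invariant $\mu$ put $f_\epsilon:=\epsilon^{d/2}f(\epsilon\,\cdot)$ and $X_\epsilon(f):=\la f_\epsilon,\gamma\ra-\rho\int f_\epsilon\,dx$. Then ${\bf X}_\epsilon(t,f)$ is $X_\epsilon(f)$ evaluated at ${\bf X}(\epsilon^{-2}t)$.

\section{Cluster representation and Poincar\'e inequality}

\subsection{The gas of clusters}

Put $p:=1-e^{-\phi^-}$ and $a:=1-e^{-\phi^+}$. Sample $\gamma$ from a Gibbs measure $\mu$, and join each pair $\{x,y\}\subset\gamma$ independently with probability $p(x-y)$. The connected components are called clusters.

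Let $\X$ be the space of non-empty finite configurations, called polymers. Let $\pi(\zeta)$ be the probability that the random graph on $\zeta\in\X$ is connected, and set
\[
w(\zeta):=\pi(\zeta)e^{-E(\zeta)}\le e^{B|\zeta|},\qquad\sigma(d\zeta):=w(\zeta)\,d_z\zeta .
\]
The measure $\sigma$ is translation invariant. With $w_n:=\frac{z^n}{n!}\int w(\{0,x_2,\dots,x_n\})\,dx_2\cdots dx_n$ and $\sigma_j:=\sum_nn^jw_n$ we have
\begin{equation}\label{mom}
\int|\zeta|^{j-1}\la\vartheta,\zeta\ra\,\sigma(d\zeta)=\sigma_j\int\vartheta\,dx,\qquad\int\la\vartheta,\zeta\ra^2\,\sigma(d\zeta)\le\sigma_2\|\vartheta\|_2^2 .
\end{equation}
Our first condition on $\mu$ is the following. It is assumed up to the end of Subsection \ref{ssdiv}.
\begin{description}
\item[(F)] ({\it finite clusters}) All clusters are a.s.\ finite, and $\sigma_j<\infty$ for every $j$.
\end{description}

Let $\Omega$ be the space of collections $\omega$ of polymers whose sum $\gamma=\gamma(\omega)$ is locally finite. The clusters form a random element of $\Omega$. Its law is denoted by $\hat\mu$, and $\E$ now refers to $\hat\mu$. Define
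\[
r_\zeta(\omega):=\prod_{x\in\zeta}\ \prod_{y\in\gamma(\omega)}(1-a(x-y))\in[0,1].
\]
This function is positive $\sigma\otimes\hat\mu$-a.e. A subset $\zeta\subset\gamma$ is a cluster with probability $\pi(\zeta)\prod_{x\in\zeta,y\in\gamma-\zeta}(1-p(x-y))$, and $e^{-\phi}(1-p)=1-a$. Hence \eqref{gnz} gives
\begin{equation}\label{pgnz}
\E\sum_{\zeta\in\omega}h(\zeta,\omega-\zeta)=\int\E[r_\zeta(\omega)h(\zeta,\omega)]\,\sigma(d\zeta).
\end{equation}
Thus the clusters only repel each other. Iterating \eqref{pgnz}, we see that the factorial moment measures of $\omega$ are bounded by the powers of $\sigma$.

Define a measure $\nu$ on $\R^d$, of mass $\sigma_2$, by $\int\sum_{y,y'\in\zeta}h(y,y-y')\,\sigma(d\zeta)=\iint h(y,e)\,dy\,\nu(de)$. Put $k:=a*\nu$ and $\kappa:=\int k\,dx=\sigma_2C^+$. Since $1-r_\zeta(\zeta')\le\sum_{x\in\zeta,y\in\zeta'}a(x-y)$, every bounded $\vartheta\ge0$ satisfies
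\begin{equation}\label{ker}
\int(1-r_\zeta(\zeta'))\la\vartheta,\zeta'\ra\,\sigma(d\zeta')\le\la k*\vartheta,\zeta\ra .
\end{equation}

\subsection{Differences, divergences and resolvents}\label{ssdiv}

Let $\Delta_L:=(-L,L)^d$, and let $\X_L$ be the set of polymers in $\Delta_L$ with at most $L$ points. Then $\sigma(\X_L)<\infty$. A {\it local field} is a bounded measurable function $G=G_\zeta(\omega)$ which vanishes for $\zeta\notin\X_L$, for some $L$. We write
\begin{gather*}
D_\zeta F(\omega):=F(\omega+\zeta)-F(\omega),\qquad
\delta G(\omega):=\sum_{\zeta\in\omega}G_\zeta(\omega-\zeta)-\int r_\zeta(\omega) G_\zeta(\omega)\,\sigma(d\zeta),\\
(G,G'):=\int\E[r_\zeta G_\zeta G'_\zeta]\,\sigma(d\zeta),\qquad|G|^2:=(G,G),\qquad
\tn G^2:=|G|^2+\int|DG_\zeta|^2\,\sigma(d\zeta).
\end{gather*}
By \eqref{pgnz}, $\E[F\,\delta G]=(DF,G)$.

\begin{lemma}\label{iso}
For every local field $G$,
\begin{equation}\label{isoeq}
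\|\delta G\|^2=|G|^2+\iint r_\zeta(\zeta')\,\E[r_\zeta r_{\zeta'}D_{\zeta'}G_\zeta\,D_\zeta G_{\zeta'}]\,\sigma(d\zeta)\sigma(d\zeta')+Q(G),
\end{equation}
where $Q(G):=\iint(1-r_\zeta(\zeta'))\,\E[r_\zeta G_\zeta r_{\zeta'}G_{\zeta'}]\,\sigma(d\zeta)\sigma(d\zeta')$. Moreover, $|Q(G)|\le\kappa|G|^2$ and $\|\delta G\|^2\le(1+\kappa)\tn G^2$.
\end{lemma}

\pf Write $\delta G=A-I$ as in the definition, and put $\tilde r:=r_\zeta(\zeta')r_\zeta(\omega)r_{\zeta'}(\omega)$. By \eqref{pgnz},
\[
\E A^2=|G|^2+\iint\E[\tilde r\,G_\zeta(\omega+\zeta')G_{\zeta'}(\omega+\zeta)],\qquad
\E[AI]=\iint\E[\tilde r\,G_\zeta(\omega)G_{\zeta'}(\omega+\zeta)],
\]
while $\E I^2=\iint\E[r_\zeta G_\zeta r_{\zeta'}G_{\zeta'}]$. Combining these gives \eqref{isoeq}. By \eqref{ker} with $\vartheta=1$ and the Schur test with weight $|\zeta|$, the kernel $1-r_\zeta(\zeta')$ has norm at most $\kappa$ on $L^2(\sigma)$. This bounds $Q$. The last claim follows from the Cauchy--Schwarz inequality. \epf

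A bounded integrable $\vartheta\ge0$ on $\R^d$ is a {\it modulus} of $F:\Omega\to\R$ if
\[
|F(\omega+\omega')-F(\omega)|\le\la\vartheta,\gamma(\omega')\ra\qquad\text{for all }\omega,\omega'\in\Omega .
\]
Let ${\mathcal B}$ be the space of bounded measurable functions having a modulus. Let ${\mathcal G}$ be the space of local fields for which all $G_\zeta$ have a common modulus. For example, $r_\zeta$ has the modulus $\sum_{x\in\zeta}a(x-\cdot)$.

Put ${\mathcal L}_LF:=\delta(1_{\X_L}DF)$. The operator $-{\mathcal L}_L$ generates a jump process in which polymers of $\X_L$ die at rate one and are born at rate $r_\zeta(\omega)\sigma(d\zeta)$. The total birth rate is bounded, so there is no explosion. Hence, for $\lambda>0$ and bounded $\Phi$, the equation $(\lambda+{\mathcal L}_L)V=\Phi$ has exactly one bounded solution, and $\lambda\sup|V|\le\sup|\Phi|$. The same is true with smaller birth rates. For $F\in{\mathcal B}$ we put
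\begin{equation}\label{res}
R:=\lambda(\lambda+{\mathcal L}_L)^{-1}F,\qquad\text{so that}\qquad F-R=\delta\big(\lambda^{-1}1_{\X_L}DR\big).
\end{equation}

\begin{lemma}\label{lres}
Let $F$ have the modulus $\vartheta$, and let $1+\lambda>\kappa$. Then, for every $L$, the function $R$ has the modulus $\tilde\vartheta:=\sum_{j\ge0}(1+\lambda)^{-j}k^{*j}*\vartheta$. For $\zeta\in\X_L$ we have $|D_\zeta R|\le\frac\lambda{1+\lambda}\la\tilde\vartheta,\zeta\ra$. In particular, $1_{\X_L}DR\in{\mathcal G}$.
\end{lemma}

\pf Let $\omega'$ be either one polymer of $\X_L$, and then put $\iota:=1$, or any collection of polymers outside $\X_L$, and then put $\iota:=0$. Subtracting the equations for $R$ at $\omega+\omega'$ and at $\omega$, we find for $V:=R(\cdot+\omega')-R$
\[
(\lambda+\iota+{\mathcal L}_L')V=\lambda\big(F(\cdot+\omega')-F\big)-\int_{\X_L}r_\zeta\,(1-r_\zeta(\omega'))\,D_\zeta R\,\sigma(d\zeta),
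\]
where ${\mathcal L}'_L$ has the birth rates $r_\zeta(\omega+\omega')$. Suppose that $|D_\zeta R|\le\la\vartheta',\zeta\ra$ for $\zeta\in\X_L$. Then \eqref{ker} and the bound on the resolvent give
\begin{equation}\label{boot}
|V|\le(\lambda+\iota)^{-1}\la\lambda\vartheta+k*\vartheta',\gamma(\omega')\ra .
\end{equation}
Start from the constant $\vartheta'=2\sup|F|$ and iterate \eqref{boot} with $\iota=1$. Since $\kappa<1+\lambda$, the iterates converge to $\frac\lambda{1+\lambda}\tilde\vartheta$. With this $\vartheta'$ and $\iota=0$, \eqref{boot} reads $|V|\le\la\tilde\vartheta,\gamma(\omega')\ra$. A general $\omega'$ consists of finitely many polymers of $\X_L$ and a collection outside $\X_L$, so the lemma follows. \epf

\subsection{The Poincar\'e inequality}

Our second condition on $\mu$ is:
\begin{description}
\item[(P)] ({\it Poincar\'e inequality}) There is $c<\infty$ such that $\Var F\le c\,|DF|^2$ for all $F\in{\mathcal B}$.
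\end{description}
If $\phi\ge0$, all clusters are single points, and (P) is the spectral gap inequality of the usual Glauber dynamics.

\begin{theorem}\label{thP}
{\rm (i)} Under \eqref{LA}, in particular under \eqref{UI}, the limit $\mu=\lim_{\Lambda\nearrow\R^d}\mu_\Lambda$ exists, is translation invariant, and satisfies {\rm (F)} and {\rm (P)}.

\noindent{\rm (ii)} Let $\phi\ge0$, let $a$ decay exponentially, and let $z\sup(-\hat a)<1$, where $\hat a(\xi):=\int e^{i\xi\cdot x}a(x)\,dx$. Then the Gibbs measure is unique, hence translation invariant, and satisfies {\rm (F)} and {\rm (P)}.
\end{theorem}

\begin{remark}
Part (ii) is not new. The coercivity estimate behind it is due to \cite{KKO}, and the uniqueness statement, which we quote, is \cite[Theorem 1.1]{GJ}. For $\phi(x)=-\log(1-e^{-|x|^2})$ it applies at every $z>0$.
\end{remark}

\pf {\it Step 1: a criterion for {\rm (P)}.} Assume (F), and assume $Q(G)\ge-\kappa'|G|^2$ for some $\kappa'<1$ and all local fields. Take $G=\lambda^{-1}1_{\X_L}DR$ as in \eqref{res}. Since $D_\zeta D_{\zeta'}=D_{\zeta'}D_\zeta$, the middle term of \eqref{isoeq} is non-negative. Therefore
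\[
\E[F(F-R)]=(DF,G)\le(1-\kappa')^{-1/2}\,|DF|\,\|F-R\| .
\]
So (P) holds if, for each $F\in{\mathcal B}$, we have $R\to\E F$ in $L^2$ along some sequence of pairs $(\lambda,L)$.

{\it Step 2: proof of {\rm (ii)}.} Condition (F) is trivial, and Plancherel's formula allows $\kappa'=z\sup(-\hat a)$. The jump process returns to the state with no particle in $\Delta_L$. Hence $R\to\E[F\,|\,\gamma\setminus\Delta_L]$ as $\lambda\to0$. A unique Gibbs measure is tail trivial, so this converges to $\E F$ as $L\to\infty$.

{\it Step 3: \eqref{LA} implies $\sigma_j<\infty$ and $\kappa<1$.} If $C^-=0$, then $\sigma_j=z$ and $\kappa=zC_\phi<1$. Otherwise bound $\pi(\zeta)$ by the sum over all spanning trees of the products of the $p(x-y)$. By Cayley's formula,
\[
w_n\le\frac{n^{n-2}}{n!}\frac{s^n}{C^-},\qquad s:=ze^BC^- .
\]
With $\theta:=C^-/C_\phi$, condition \eqref{LA} says $s<\theta e^{-\theta}$. So $s<1/e$, all $\sigma_j$ are finite, and $s=te^{-t}$ for some $t<\theta$. The identity $\sum_{n\ge1}n^ns^n/n!=t/(1-t)$ now gives $\kappa\le\frac{1-\theta}\theta\frac t{1-t}<1$. Also, \eqref{UI} implies \eqref{LA}, because $C_\phi\le\int|b|\,dx$.

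{\it Step 4: proof of {\rm (i)}.} Consider the event that some point of $\gamma\cap\Delta_L$ lies in a connected subgraph with $n$ vertices, all in $\Delta_{L'}$. By the finite volume version of \eqref{pgnz}, its probability under $\mu_\Lambda$ is at most $(2L)^d\sum_{j\ge n}jw_j$. Its conditional probability given $\gamma$ is a bounded local function, so the bound passes to any limit point $\mu$. Letting $L'\to\infty$ and then $n\to\infty$ shows that $\mu$ satisfies (F).

Now let $\mu$ be any Gibbs measure satisfying (F), and let $F\in{\mathcal B}$ have the modulus $\vartheta$. As $\kappa<1$, the function $\hat\vartheta:=\sum_jk^{*j}*\vartheta$ is integrable. Lemma \ref{lres} and \eqref{pgnz} give
\[
\E|R-R(\emptyset)|\le\int\big(\lambda+1_{\X\setminus\X_L}(\zeta)\big)\la\hat\vartheta,\zeta\ra\,\sigma(d\zeta)\longrightarrow0\qquad(\lambda\to0,\ L\to\infty).
\]
Since $\E R=\E F$ and $|R|\le\sup|F|$, we obtain $R(\emptyset)\to\E F$, and $R\to\E F$ in $L^2$. Step 1 with $\kappa'=\kappa$ yields (P). The numbers $R(\emptyset)$ do not depend on $\mu$, so only one Gibbs measure satisfies (F). This gives convergence and translation invariance. \epf

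\section{Fluctuation fields}

From now on $\mu$ is a translation invariant Gibbs measure satisfying (F) and (P). By truncation, (P) extends to square integrable local functions of $\gamma$. In particular, by \eqref{mom},
\begin{equation}\label{var}
\Var\la g,\gamma\ra\le c\,\sigma_2\|g\|_2^2,\qquad g\in L^1\cap L^2(\R^d).
\end{equation}
Let $\tau_q\omega:=\omega-q$. For $F\in L^2(\hat\mu)$ and bounded $g$ with compact support define
\[
F(g):=\int g(q)\,(F\circ\tau_q-\E F)\,dq,\qquad\|F\|_*:=\sup_{\|g\|_2\le1}\|F(g)\| .
\]
For $s:\X\to[0,\infty)$ put $[s]^2:=\iint s(\zeta)s(\zeta-q)\,dq\,\sigma(d\zeta)$. The Cauchy--Schwarz inequality and the invariance of $\sigma$ give
\begin{equation}\label{young}
\int\Big(\int|g(q)|\,s(\zeta-q)\,dq\Big)^2\sigma(d\zeta)\le[s]^2\|g\|_2^2 .
\end{equation}
If $F\in{\mathcal B}$ has the modulus $\vartheta$, then $F(g)\in{\mathcal B}$. So (P) and \eqref{young} yield $\|F\|_*^2\le c\,[\la\vartheta,\cdot\ra]^2=c\,\sigma_2\|\vartheta\|_1^2$.

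For a local field put $G^q_\zeta(\omega):=G_{\zeta-q}(\tau_q\omega)$. Then $(\delta G)(g)=\delta\big(\int g(q)G^q\,dq\big)$. If $G$ is carried by $\X_L$, then for fixed $\zeta$ only a set of $q$ of measure at most $(2L)^d$ contributes. Hence, by Lemma \ref{iso},
\begin{equation}\label{divb}
\|\delta G\|_*^2\le(1+\kappa)(2L)^d\,\tn G^2 .
\end{equation}
This is finite for $G\in{\mathcal G}$. Let ${\mathcal K}$ be the set of all $F\in L^2(\hat\mu)$ that are $\|\cdot\|_*$-limits of divergences $\delta G$, $G\in{\mathcal G}$.

\begin{proposition}\label{dense}
${\mathcal K}$ contains ${\mathcal B}$. It also contains every function $F$ of $\gamma\cap\Delta_L$ with $|F|\le C(1+\gamma(\Delta_L))^j$ for some $C$ and $j$.
\end{proposition}

\pf Let $F\in{\mathcal B}$ and $\lambda:=1+\kappa$. Put $s:=\la\tilde\vartheta,\cdot\ra$ and $s_L:=1_{\X\setminus\X_L}s$, with $\tilde\vartheta$ from Lemma \ref{lres}. Translating \eqref{res} and integrating against $g$, we get
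\[
\lambda\big(F(g)-R(g)\big)=\delta\big(D(R(g))-J\big),\qquad|J_\zeta|\le\int|g(q)|\,s_L(\zeta-q)\,dq .
\]
Multiply by $R(g)$, take expectations, and use (P) and \eqref{young}:
\[
(\lambda+c^{-1})\|R(g)\|^2\le\lambda\|F(g)\|\,\|R(g)\|+[s_L][s]\,\|g\|_2^2 .
\]
By dominated convergence, $[s_L]\to0$ as $L\to\infty$. So there is a number $\theta<1$, independent of $F$, such that $\limsup_L\|R\|_*\le\theta\|F\|_*$. Since $R\in{\mathcal B}$ and $F-R\in\delta{\mathcal G}$, we may repeat this step, and we obtain $F\in{\mathcal K}$.

For the second assertion let $F^M:=(-M)\vee F\wedge M\in{\mathcal B}$ and $t_M(\zeta):=\|D_\zeta(F-F^M)\|$. Then $t_M\to0$ pointwise, and $t_M\le t:=C'|\zeta|^j1_{\{\zeta\cap\Delta_L\ne\emptyset\}}$. By \eqref{mom}, $[t]<\infty$. Now (P), Minkowski's inequality and \eqref{young} give $\|F-F^M\|_*^2\le c\,[t_M]^2\to0$. \epf

Let $Q_0:=[-\frac12,\frac12]^d$ and $N:=\gamma(Q_0)\in{\mathcal K}$. For $g\in{\mathcal D}$ we have
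\begin{equation}\label{shift}
\|g_\epsilon(\cdot-q)-g_\epsilon\|_2\le\epsilon|q|\,\|\nabla g\|_2 .
\end{equation}
Together with \eqref{var} this gives $\|N(g_\epsilon)-X_\epsilon(g)\|\to0$.

\begin{lemma}\label{alpha}
There is a $\|\cdot\|_*$-continuous linear functional $\alpha$ on ${\mathcal K}$ such that
\[
\lim_{\epsilon\to0}\E[F(g_\epsilon)X_\epsilon(f)]=\alpha(F)\int fg\,dx,\qquad f,g\in{\mathcal D}.
\]
For $G\in{\mathcal G}$ we have $\alpha(\delta G)=\int|\zeta|\,\E[r_\zeta G_\zeta]\,\sigma(d\zeta)$. Moreover, $\chi:=\alpha(N)>0$.
\end{lemma}

\pf For $F=\delta G$ the expectation equals $\int\E[r_\zeta G_\zeta]\sum_{x\in\zeta}\int g_\epsilon(q)f_\epsilon(x+q)\,dq\,\sigma(d\zeta)$, which has the stated limit. By \eqref{var}, the existence of the limit extends to ${\mathcal K}$, with $|\alpha(F)|^2\le c\sigma_2\|F\|_*^2$. Taking $F=N$ gives $\|X_\epsilon(f)\|^2\to\chi\|f\|_2^2$, and therefore $\alpha(F)^2\le\chi\|F\|_*^2$. Since $\alpha\not\equiv0$, we have $\chi>0$. \epf

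Under \eqref{UI}, the number $\chi$ is the compressibility of \cite{GKLR}, by Theorem 5.1(ii) there.

\section{The Boltzmann--Gibbs principle}

For $Z\in L^2(\hat\mu)$ define
\[
\|Z\|_{-1,\epsilon}:=\sup\big\{\E[uZ]\;\big|\;u\in{\mathcal F}C_b^\infty,\ \|u\|^2+\epsilon^{-2}{\mathcal E}(u,u)\le1\big\}\le\|Z\| .
\]
If $Z$ depends only on $\gamma$, this equals $\|(1+\epsilon^{-2}H)^{-1/2}Z\|$.

\begin{theorem}\label{BG}
For all $F\in{\mathcal K}$ and $g\in{\mathcal D}$,
\[
\lim_{\epsilon\to0}\Big\|F(g_\epsilon)-\frac{\alpha(F)}\chi X_\epsilon(g)\Big\|_{-1,\epsilon}=0 .
\]
\end{theorem}

The gradient structure of ${\mathcal E}$ enters through the following lemma, which is proved in Appendix \ref{appA}.

\begin{lemma}\label{move}
Fix $L$ and $n$. There are measurable functions $c_M(\eta,\eta',\gamma)\in[0,1]$, $M\ge1$, symmetric in the $n$-point configurations $\eta,\eta'\subset\Delta_L$, with the following properties.

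\noindent{\rm (i)} $c_M\to1$ as $M\to\infty$, for a.e.\ $\eta,\eta'$ and $\mu$-a.e.\ $\gamma$.

\noindent{\rm (ii)} $|c_M(\eta,\eta',\gamma+\zeta)-c_M(\eta,\eta',\gamma)|\le\beta(\eta,\eta',\gamma,\zeta)$, where $\beta$ does not depend on $M$ and $\int\beta\,\sigma(d\zeta)\le C(1+\gamma(\Delta_L))$.

\noindent{\rm (iii)} If $U$ is continuously differentiable in the positions of the particles, then
\[
\iint\E\big[c_M\,|U(\gamma+\eta)-U(\gamma+\eta')|\big]\,d\eta\,d\eta'\le C_M\Big(\E\sum_{x\in\gamma\cap\Delta_L}|\nabla_xU|^2\Big)^{1/2}.
\]
\end{lemma}

\noindent{\bf Proof of Theorem \ref{BG}: }
Let $\epsilon_i\to0$, and let $u_i\in{\mathcal F}C_b^\infty$ satisfy $\|u_i\|\le1$ and ${\mathcal E}(u_i,u_i)\to0$. Taking limits along a free ultrafilter, define
\[
\ell(F):=\lim_i\E[u_iF(g_{\epsilon_i})]\qquad\text{whenever }\|F\|_*<\infty .
\]
Then $|\ell(F)|\le\|g\|_2\|F\|_*$, and $\ell(F\circ\tau_q)=\ell(F)$ by \eqref{shift}. We shall find $h\in\R$ with $\ell=h\alpha$ on ${\mathcal K}$. This gives $\ell(F-\alpha(F)\chi^{-1}N)=0$ for every choice of the sequences, which implies the theorem.

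Put $U_i:=\int g_{\epsilon_i}(q)\,u_i\circ\tau_{-q}\,dq$. For local fields with $\tn G<\infty$ we have
\[
\psi(G):=\ell(\delta G)=\lim_i(G,DU_i).
\]
This functional is translation invariant. By \eqref{divb} it is $\tn\cdot$-continuous on the fields carried by a fixed $\X_L$. The Cauchy--Schwarz inequality and translation invariance give
\begin{equation}\label{slow}
\E\sum_{x\in\gamma\cap\Delta_L}|\nabla_xU_i|^2\le(2L)^d\|g\|_2^2\,{\mathcal E}(u_i,u_i)\longrightarrow0 .
\end{equation}
For $G\in{\mathcal G}$ set $S_G:=\int r_\zeta G_\zeta\,\sigma(d\zeta)$, and note that $S_G\in{\mathcal B}$.

\medskip
{\it Step 1: exchanging two polymers of equal size.} Let $G,G'\in{\mathcal G}$ be carried by the $n$-point polymers of $\X_L$. We claim that
\begin{equation}\label{exch}
\psi(G\,S_{G'})=\psi(G'S_G).
\end{equation}
Put $K^M_\zeta:=G_\zeta\int r_{\zeta'}G'_{\zeta'}\,c_M(\zeta,\zeta',\gamma)\,\sigma(d\zeta')$, and define $K'^M$ by interchanging $G$ and $G'$. Then
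\[
(K^M-K'^M,DU_i)=\iint\E\big[r_\zeta G_\zeta\,r_{\zeta'}G'_{\zeta'}\,c_M\,\big(U_i(\gamma+\zeta)-U_i(\gamma+\zeta')\big)\big]\,\sigma(d\zeta)\sigma(d\zeta').
\]
As $w\le e^{Bn}$, this tends to zero by Lemma \ref{move}(iii) and \eqref{slow}. So $\psi(K^M)=\psi(K'^M)$.

Now let $M\to\infty$. By Lemma \ref{move}(i), $K^M\to GS_{G'}$ boundedly and a.e. By \eqref{pgnz}, the image of $r_{\zeta''}(\omega)\sigma(d\zeta'')\hat\mu(d\omega)$ under $(\zeta'',\omega)\mapsto\omega+\zeta''$ is absolutely continuous with respect to $\hat\mu$. Hence the differences $D_{\zeta''}K^M_\zeta$ also converge a.e.\ for the measure appearing in $\tn\cdot$. They are uniformly bounded. By Lemma \ref{move}(ii) and the moduli of $G$, $G'$ and $r$, they have an integrable majorant. Thus $\tn{K^M-GS_{G'}}\to0$. The same holds for $K'^M$, and \eqref{exch} follows.

\medskip
{\it Step 2: averaging over translations.} Apply \eqref{exch} to $G$ and $G'^{\,q}$. By translation invariance,
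\[
\psi(G\cdot S_{G'}\circ\tau_q)=\psi(G'\cdot S_G\circ\tau_{-q}).
\]
We average this over $q\in\{1,\dots,j\}^d$. The average $\bar S_j$ of the functions $S_{G'}\circ\tau_q$ has as a modulus the average $\bar\vartheta_j$ of the translates of one function in $L^2(\R^d)$. So $\|\bar\vartheta_j\|_2\to0$. By \eqref{mom} and (P), both $|D\bar S_j|$ and $\|Y_j\|$ tend to zero, where $Y_j:=\bar S_j-\E S_{G'}$. The product rule
\[
D_{\zeta'}(G_\zeta Y_j)=Y_j\,D_{\zeta'}G_\zeta+G_\zeta(\cdot+\zeta')\,D_{\zeta'}Y_j
\]
then gives $\tn{GY_j}\to0$. Treating the other side in the same way, we obtain $\psi(G)\,\E S_{G'}=\psi(G')\,\E S_G$.

If $w_n>0$, we can choose $G'$ with $\E S_{G'}>0$. Hence there is $h_n\in\R$ such that
\begin{equation}\label{hn}
\psi(G)=h_n\,\E S_G\qquad\text{for all }G\in{\mathcal G}\text{ carried by $n$-point polymers}.
\end{equation}
If $w_n=0$, such fields have $\delta G=0$ a.s.\ and $\E S_G=0$.

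\medskip
{\it Step 3: $h_n=nh_1$.} Let $n\ge2$, $w_n>0$ and $L\ge n$. Below, $\eta$ is a polymer with $n-1$ points and $x$ is a polymer with one point. Put
\[
j(\eta,x):=\min\{1,w(\eta+x)\}\,1_{\{\eta+x\subset\Delta_L\}},\qquad e(\omega):=1_{\{\gamma\cap\Delta_L=\emptyset\}},
\]
and consider the finite measure
\[
{\mathfrak m}:=j(\eta,x)\,e(\omega)\,r_\eta(\omega)\,r_x(\omega+\eta)\,\sigma(d\eta)\,\sigma(dx)\,\hat\mu(d\omega).
\]
Every finite connected graph with at least two vertices has a vertex whose removal leaves it connected. Also, $\E e>0$ by \eqref{gnz}. So ${\mathfrak m}\ne0$ for large $L$, and in particular $w_{n-1}>0$.

Since $U_i$ depends only on $\gamma$, we have
\[
D_{\eta+x}U_i(\omega)=D_\eta U_i(\omega)+D_xU_i(\omega+\eta).
\]
Integrate this identity against ${\mathfrak m}$. On the left use $r_\eta(\omega)r_x(\omega+\eta)=r_{\eta+x}(\omega)r_x(\eta)$, and in the last term use \eqref{pgnz}. The result is $(G^1,DU_i)=(G^2,DU_i)+(G^3,DU_i)$, where
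\begin{gather*}
G^1_\zeta:=\frac{e(\omega)}{w(\zeta)}\sum_{x\in\zeta}j(\zeta-x,x)\,w(\zeta-x)\,r_x(\zeta-x),\\
G^2_\eta:=e(\omega)\int j(\eta,x)\,r_x(\omega+\eta)\,\sigma(dx),\qquad
G^3_x:=\sum_{\eta\in\omega}j(\eta,x)\,e(\omega-\eta),
\end{gather*}
with $0/0:=0$. The sum defining $G^3$ has at most one non-zero term. All three fields belong to ${\mathcal G}$, and they are carried by polymers with $n$, $n-1$ and $1$ points, respectively. The same computation, with each difference replaced by $1$, shows that $\E S_{G^1}=\E S_{G^2}=\E S_{G^3}$ is the total mass of ${\mathfrak m}$. So \eqref{hn} gives $h_n=h_{n-1}+h_1$.

By Lemma \ref{alpha} we conclude that $\ell(\delta G)=h_1\alpha(\delta G)$ for all $G\in{\mathcal G}$. By continuity, $\ell=h_1\alpha$ on ${\mathcal K}$. \epf

\section{Convergence in law}

\subsection{Convergence of the generators}

The drift of the scaled field is $J_\epsilon(f):=-\epsilon^{-2}H\la f_\epsilon,\cdot\ra$. We compare it with the drift in \eqref{ou}:
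\[
Z_\epsilon(f):=J_\epsilon(f)-\frac\rho\chi X_\epsilon(\Delta f).
\]
In the notation of \cite{GKLR} this is $(H-H_\epsilon)\la f,\cdot\ra$.

\begin{theorem}\label{gen}
Assume \eqref{V}. For all $f\in{\mathcal D}$,
\[
\limsup_{\epsilon\to0}\|Z_\epsilon(f)\|<\infty,\qquad\lim_{\epsilon\to0}\|Z_\epsilon(f)\|_{-1,\epsilon}=0 .
\]
\end{theorem}

\begin{remark}
(i) By \cite[Theorem 6.3]{GKLR}, $\|Z_\epsilon(f)\|$ itself does not tend to zero in general.

\noindent(ii) If $|\nabla\phi(x)|\le C|x|^{-2}$ for large $|x|$, then $|x|^2|\nabla\phi|^2\le C|\nabla\phi|$ there, and \eqref{V} follows from (D). The Lennard--Jones potential $c_1|x|^{-12}-c_2|x|^{-6}$, $c_1,c_2>0$, satisfies all our conditions on $\phi$ for $d\le5$, that is, whenever its tail is integrable.
\end{remark}

We need two variance bounds, which are proved in Appendix \ref{appB}.

\begin{lemma}\label{pair}
Let $h(x,y)$ be symmetric with $\iint|h(x,y)|e^{-\phi(x-y)}dx\,dy<\infty$. Put $P_h:=\sum_{\{x,y\}\subset\gamma}h(x,y)$ and $\bar h(e):=\|h(\cdot+e,\cdot)\|_2$. Then
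\begin{equation}\label{pa}
\Var P_h\le C\int\bar h^2e^{-\phi}\,de+C\Big(\int\bar h\,e^{-\phi}\,de\Big)^2 .
\end{equation}
If also $h\in L^1(\R^{2d})$ and $\bar h\in L^1(\R^d)$, then
\begin{equation}\label{pb}
\Var P_h\le C\int\bar h^2\,de+C\int\Big(\int h(x,y)\,dy\Big)^2dx .
\end{equation}
\end{lemma}

\noindent{\bf Proof of Theorem \ref{gen}: }
Put $v:=\epsilon^{-2}\nabla f_\epsilon$ and $g^{ij}:=\partial_i\partial_jf$, so that $\partial_jv_i=g^{ij}_\epsilon$. By Theorem \ref{AKR}, the centered variable $J_\epsilon(f)$ equals $X_\epsilon(\Delta f)-P_h$ with $h(x,y)=\nabla\phi(x-y)\cdot(v(x)-v(y))$.

Let $\theta_M$ be smooth and even, with values in $[0,1]$, equal to $1$ for $|x|\le M$ and to $0$ for $|x|\ge2M$, and with $|\nabla\theta_M|\le2/M$. Since $\nabla b=(1-b)\nabla\phi$, we have
\[
\nabla\phi=\nabla b_M+\Phi,\qquad b_M:=(1-\theta_M)b,\qquad\Phi:=b\,\nabla\phi+\nabla(\theta_Mb).
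\]
Split $h=h'+h''$ accordingly. For the first part,
\[
\bar h'(e)\le|\nabla b_M(e)|\min\{2\|v\|_2,\,|e|\,\|\nabla v\|_2\},\qquad\int h'(x,y)\,dy=-\big(b_M*(\Delta f)_\epsilon\big)(x).
\]
So \eqref{pb} gives, uniformly in $\epsilon$,
\[
\Var P_{h'}\le C_f\Big(\int|x|^2|\nabla b_M|^2dx+\|b_M\|_1^2\Big).
\]
By \eqref{V} and $b\in L^1\cap L^2$, this tends to zero as $M\to\infty$.

For the second part, with $M$ fixed,
\[
h''(x,y)=\sum_{i,j}\Psi_{ij}(x-y)\int_0^1g^{ij}_\epsilon(y+t(x-y))\,dt,\qquad\Psi_{ij}(e):=e_j\Phi_i(e).
\]
The functions $\Psi_{ij}$ are even. By \eqref{V}, $b\in L^2\cap L^\infty$ and the Cauchy--Schwarz inequality, they lie in $L^1\cap L^2(e^{-\phi}dx)$. Approximate them in this space by bounded even functions $\tilde\Psi_{ij}$ with compact support, and put
\[
F^{ij}:=\sum_{\{x,y\}\subset\gamma}\tilde\Psi_{ij}(x-y)\,1_{Q_0}\Big(\frac{x+y}2\Big).
\]
By Proposition \ref{dense}, $F^{ij}\in{\mathcal K}$. The field $F^{ij}(g^{ij}_\epsilon)$ is the centered pair sum with kernel $\tilde\Psi_{ij}(x-y)(g^{ij}_\epsilon*1_{Q_0})(\frac{x+y}2)$. Hence \eqref{pa} and \eqref{shift} show that, given $\varrho>0$, we can choose $M$ and $\tilde\Psi_{ij}$ with
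\[
\limsup_{\epsilon\to0}\Big\|J_\epsilon(f)-X_\epsilon(\Delta f)+\sum_{i,j}F^{ij}(g^{ij}_\epsilon)\Big\|\le\varrho .
\]
This proves the first assertion. By Theorem \ref{BG} it also gives
\begin{equation}\label{almost}
\limsup_{\epsilon\to0}\|Z_\epsilon(f)-X_\epsilon(g)\|_{-1,\epsilon}\le\varrho
\end{equation}
for some $g$ in the linear span of the $g^{ij}$. On this finite dimensional space $\|\nabla g\|_2\le C_f\|g\|_2$.

It remains to see that $g$ is small. By Lemma \ref{alpha},
\[
\E[X_\epsilon(g)Z_\epsilon(f)]=-\rho\int\nabla g\cdot\nabla f\,dx-\frac\rho\chi\E[X_\epsilon(g)X_\epsilon(\Delta f)]\longrightarrow0 .
\]
The function $X_\epsilon(g)$ lies in the domain of the closed form. Testing \eqref{almost} with it gives $\chi\|g\|_2^2\le\varrho\,(\chi\|g\|_2^2+\rho\|\nabla g\|_2^2)^{1/2}$, so $\|g\|_2\le C_f\varrho$. By \eqref{var} and \eqref{almost}, $\limsup_\epsilon\|Z_\epsilon(f)\|_{-1,\epsilon}\le C_f\varrho$. Let $\varrho\to0$. \epf

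Write ${\bf Z}_\epsilon(t,f)$ for $Z_\epsilon(f)$ evaluated at ${\bf X}(\epsilon^{-2}t)$. In view of Theorem \ref{thP}(i), the next statement contains Conjecture 6.5 of \cite{GKLR} for all potentials satisfying \eqref{V}.

\begin{corollary}\label{conj}
Assume \eqref{V}. For $f\in{\mathcal D}$, $\Theta\in C_b^2(\R)$ and $s,t\ge0$,
\[
\lim_{\epsilon\to0}\Big\|\int_0^s{\bf Z}_\epsilon(u,f)\,du\Big\|=0,\qquad
\lim_{\epsilon\to0}\E\Big|\int_t^{t+s}\Theta'({\bf X}_\epsilon(u,f))\,{\bf Z}_\epsilon(u,f)\,du\Big|=0 .
\]
\end{corollary}

\pf Let $\varsigma$ be the spectral measure of $Z_\epsilon(f)$ for $\epsilon^{-2}H$. As in \cite{KV86},
\[
\Big\|\int_0^s{\bf Z}_\epsilon(u,f)\,du\Big\|^2\le\int\min\{s^2,2s/\lambda\}\,\varsigma(d\lambda)\le(s^2+2s)\,\|Z_\epsilon(f)\|_{-1,\epsilon}^2\longrightarrow0 .
\]
For the second limit divide $[t,t+s]$ into $n$ equal intervals, and on each of them freeze $\Theta'({\bf X}_\epsilon(u,f))$ at the left endpoint. The frozen terms vanish as $\epsilon\to0$, by the first limit and stationarity. By the spectral theorem, $\|{\bf X}_\epsilon(u,f)-{\bf X}_\epsilon(u',f)\|^2\le2\rho\|\nabla f\|_2^2\,|u-u'|$. So the error is at most $Cn^{-1/2}\|Z_\epsilon(f)\|$ in $L^1$. Let $\epsilon\to0$ and then $n\to\infty$. \epf

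\subsection{Tightness and identification of the limit}

Let ${\mathcal H}_m$, $m\in{\mathbb Z}$, be the completion of ${\mathcal D}$ in the norm $\|(-\Delta+|x|^2)^{m/2}f\|_2$. Put $T_t:=\exp(t\rho\chi^{-1}\Delta)$.

\begin{theorem}\label{main}
Let $\phi$ satisfy {\rm (SS)}, {\rm (LR)}, {\rm (I)}, {\rm (D)}, {\rm (LS)} and \eqref{V}. Let $\mu$ be a translation invariant Gibbs measure satisfying {\rm (F)} and {\rm (P)}, for instance one of those in Theorem \ref{thP}. Then there is $m\in{\mathbb N}$ such that ${\bf X}_\epsilon$ converges in law on $C([0,\infty),{\mathcal H}_{-m})$, as $\epsilon\to0$, to the stationary solution ${\bf Y}$ of \eqref{ou}. This is the centered Gaussian process with
\[
\E[{\bf Y}(t,f){\bf Y}(s,g)]=\chi\int g\,T_{|t-s|}f\,dx .
\]
\end{theorem}

\begin{remark}
Under \eqref{UI} this follows from Corollary \ref{conj} and \cite[Theorem 6.7]{GKLR}. In general no static central limit theorem is at hand, so we obtain it from the dynamics.
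\end{remark}

\pf The martingale ${\bf M}_\epsilon(t,f)$ associated with ${\bf X}_\epsilon(t,f)$ has bracket $2\int_0^t\la|(\nabla f)_\epsilon|^2,{\bf X}(\epsilon^{-2}s)\ra\,ds$. By \eqref{var}, the integrand has mean $\rho\|\nabla f\|_2^2$ and variance at most $c\sigma_2\epsilon^d\|\nabla f\|_4^4$.

For tightness we follow the proof of \cite[Theorem 6.1]{GKLR}. The Lyons--Zheng decomposition and the Burkholder--Davis--Gundy inequality give, for $\epsilon\le1$,
\[
\E|{\bf X}_\epsilon(t,f)-{\bf X}_\epsilon(s,f)|^4\le C(t-s)^2\big(\|\nabla f\|_2^4+\|\nabla f\|_4^4\big).
\]
This bound and \eqref{var} extend to Schwartz functions. Expanding in Hermite functions, we find $m$ such that $\E\|{\bf X}_\epsilon(t)-{\bf X}_\epsilon(s)\|^4_{{\mathcal H}_{1-m}}\le C(t-s)^2$ and $\E\|{\bf X}_\epsilon(0)\|^2_{{\mathcal H}_{1-m}}\le C$. The embedding ${\mathcal H}_{1-m}\subset{\mathcal H}_{-m}$ is compact, so Kolmogorov's criterion gives tightness.

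Let ${\bf Y}$ be a limit point. It is stationary, and $\E\,{\bf Y}(t,f)^2\le c\sigma_2\|f\|_2^2$. The martingales ${\bf M}_\epsilon(t,f)$ are bounded in $L^4$, and their brackets converge in $L^2$. Together with the first limit in Corollary \ref{conj}, this shows that
\[
{\bf Y}(t,f)-{\bf Y}(0,f)-\frac\rho\chi\int_0^t{\bf Y}(s,\Delta f)\,ds
\]
is a continuous martingale with bracket $2\rho t\|\nabla f\|_2^2$. By approximation this holds for all Schwartz functions $f$.

As in \cite{HS78}, it follows that $s\mapsto{\bf Y}(s,T_{t-s}f)$ is a continuous martingale on $[0,t]$ with bracket $2\rho\int_0^s\|\nabla T_{t-u}f\|_2^2\,du$. Hence
\[
\E\big[e^{i{\bf Y}(t,f)}\,\big|\,{\bf Y}(u),\,u\le s\big]=\exp\Big(i{\bf Y}(s,T_{t-s}f)-\frac\chi2\big(\|f\|_2^2-\|T_{t-s}f\|_2^2\big)\Big).
\]
Take expectations with $s=0$ and let $t\to\infty$. Since $\|T_tf\|_2\to0$, stationarity shows that ${\bf Y}(0)$ is white noise with variance $\chi$. The last display now determines all finite dimensional distributions, and they are those stated. \epf

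\appendix

\section{Moving particles inside a cube}\label{appA}

\noindent{\bf Proof of Lemma \ref{move}: }
For $e\in\R^d$ put $s_e(x):=|\phi(x)|+\operatorname{ess\,sup}_{t\in[0,1]}|\phi(x+te)|$. By (D), $\phi$ is locally absolutely continuous off the origin along a.e.\ line of direction $e$. So $s_e(x)<\infty$ for a.e.\ $x$ such that the segment $[x,x+e]$ avoids the origin. Furthermore, $\min\{1,|\phi|\}\le2|b|$, and for a.e.\ $x$
\[
\operatorname*{ess\,sup}_{t\in[0,1]}|b(x+te)|\le\int_0^1\big(|b|+|e||\nabla b|\big)(x+te)\,dt .
\]
Therefore
\begin{equation}\label{seg}
\int\min\{1,s_e\}\,dx\le C(1+|e|).
\end{equation}

Write $\Delta:=\Delta_L$. Let $O_N\subset\Delta^N$ be the convex set of $N$-tuples with strictly increasing first coordinates. Almost every $N$-point configuration in $\Delta$ corresponds to exactly one element of $O_N$. For $\xi,\xi'\in O_N$, $e:=\xi'-\xi$, and a configuration $\gamma^\circ$ outside $\Delta$, put
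\[
T(\xi,\xi',\gamma^\circ):=N+\sum_{i<j}s_{e_i-e_j}(\xi_i-\xi_j)+\sum_i\sum_{y\in\gamma^\circ}s_{e_i}(\xi_i-y).
\]
Along $\xi(t):=\xi+te$ no two particles meet, and none leaves $\Delta$. By \eqref{seg} and since $\mu$ has bounded intensity, $T(\xi,\xi',\gamma\setminus\Delta)<\infty$ for a.e.\ $\xi,\xi'$ and $\mu$-a.e.\ $\gamma$.

Given $\eta,\eta',\gamma$, let $\gamma^\circ:=\gamma\setminus\Delta$, $\xi^1:=\gamma\cap\Delta+\eta$, $\xi^2:=\gamma\cap\Delta+\eta'$ and $N:=|\xi^1|$. Define
\[
c_M:=\frac1{|O_N|}\int_{O_N}\Big(1-\frac{T(\xi^1,\xi',\gamma^\circ)+T(\xi^2,\xi',\gamma^\circ)}M\Big)^+d\xi' .
\]
If two first coordinates in $\xi^1$ or in $\xi^2$ coincide, put $c_M:=0$.

Let $\mu^\circ$ be the restriction of $\mu$ to $\{\gamma\cap\Delta=\emptyset\}$. By \eqref{gnz}, the pair $(\gamma\cap\Delta,\gamma^\circ)$ has the law
\begin{equation}\label{dlr}
e^{-E(\xi)-W(\xi|\gamma^\circ)}\,d_z\xi\;\mu^\circ(d\gamma^\circ),\qquad\xi\subset\Delta .
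\end{equation}
Hence both values of $T$ in the definition of $c_M$ are finite a.e., which proves (i).

For (ii), take $\beta:=1$ if $\zeta$ meets $\Delta$; these polymers have finite $\sigma$-measure. For the other polymers let $\beta$ be the average over $\xi'\in O_N$ of
\[
\sum_{l=1,2}\ \sum_{i\le N}\ \sum_{y\in\zeta}\min\{1,s_{\xi'_i-\xi^l_i}(\xi^l_i-y)\}.
\]
By \eqref{mom} and \eqref{seg}, its $\sigma$-integral is at most $CN$.

For (iii), compare both $U(\gamma+\eta)$ and $U(\gamma+\eta')$ with $U(\gamma^\circ+\xi')$. Consider the set where $T(\xi,\xi',\gamma^\circ)\le M$. There $N\le M$, and the Boltzmann factor in \eqref{dlr} of every subconfiguration of $\xi$ is at most $e^M$. For a.e.\ $t$, the Boltzmann factor of $\xi(t)$ is at least $e^{-M}$. So the left side of (iii) is at most
\begin{multline*}
C_M\sum_{N\le M}\int\iint_{O_N^2}1_{\{T\le M\}}\,|U(\gamma^\circ+\xi)-U(\gamma^\circ+\xi')|\,d\xi\,d\xi'\,\mu^\circ(d\gamma^\circ)\\
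\le C_M'\sum_{N\le M}\int\iint_{O_N^2}\int_0^1e^{-E(\xi(t))-W(\xi(t)|\gamma^\circ)}\,|\nabla U|(\gamma^\circ+\xi(t))\,dt\,d\xi\,d\xi'\,\mu^\circ(d\gamma^\circ),
\end{multline*}
where $\nabla$ acts on the particles in $\Delta$. Use $\xi(t)$ as the new variable in place of $\xi$ for $t\le\frac12$, and in place of $\xi'$ for $t>\frac12$. The Jacobian factor is at most $2^{dN}$. By \eqref{dlr} we obtain the bound $C''_M\,\E|\nabla U|$, and (iii) follows. \epf

\section{Variance of pair sums}\label{appB}

\noindent{\bf Proof of Lemma \ref{pair}: }
Let $\zeta_x$ be the cluster containing $x$. We first show that, for $n\le3$ and $K\ge0$,
\begin{equation}\label{palm}
\E\sum_{x_1,\dots,x_n\in\gamma\ {\rm distinct}}K(x_1,\dots,x_n)\,|\zeta_{x_1}|^2\le C\int K\,e^{-E(\{x_1,\dots,x_n\})}\,dx_1\cdots dx_n .
\end{equation}
Add $\eta=\{x_1,\dots,x_n\}$ to $\gamma$ with fresh bonds, and let $Y$ be the size of the resulting cluster of $x_1$. By \eqref{gnz} it suffices to bound $\E e^{-2W(\eta|\gamma)}$ and $\E Y^4$ uniformly in $\eta$.

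The Ruelle bound gives
\[
\E e^{-2W(\eta|\gamma)}\le\exp\Big(\xi\int\big(e^{2\sum_{x\in\eta}\phi^-(x-y)}-1\big)\,dy\Big)\le C,
\]
because $\phi^-$ is bounded and integrable. Next, $Y\le3+\sum|\zeta|$, where the sum runs over those $\zeta\in\omega$ which receive a bond from $\eta$. By \eqref{pgnz}, the factorial moment measures of these polymers are bounded by the powers of $\sum_{x\in\eta,y\in\zeta}p(x-y)\,\sigma(d\zeta)$. By \eqref{mom}, the integral of $|\zeta|^j$ against this measure is at most $3\sigma_{j+1}C^-$. So $\E Y^4\le C$, and \eqref{palm} follows.

Suppose now that $h$ is bounded with compact support, so that (P) applies to $P_h$. By \eqref{pgnz} and the Cauchy--Schwarz inequality,
\[
|DP_h|^2=\E\sum_{\zeta\in\omega}\big(P_h(\gamma)-P_h(\gamma-\zeta)\big)^2\le\E\sum_{x\in\gamma}|\zeta_x|\Big(\sum_{y\in\gamma-x}|h(x,y)|\Big)^2 .
\]
Expand the square and apply \eqref{palm} with $n=2$ and $n=3$. Since $\phi$ is bounded below, we get the bound
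\[
C\iint h(x,y)^2e^{-\phi(x-y)}\,dx\,dy+C\int\Big(\int|h(x,y)|e^{-\phi(x-y)}dy\Big)^2dx .
\]
Minkowski's inequality gives \eqref{pa}.

For \eqref{pb} write $D_\zeta P_h=P_h(\zeta)+\sum_{x\in\zeta}\la h(x,\cdot),\gamma\ra$. By \eqref{pgnz} and \eqref{palm}, the first term contributes
\[
\E\sum_{\zeta\in\omega}P_h(\zeta)^2\le\E\sum_{x\ne y}|\zeta_x|^2h(x,y)^2\le C\iint h^2\,dx\,dy .
\]
By $r\le1$, \eqref{mom} and \eqref{var}, the second term contributes at most
\[
\sigma_2\int\E\la h(x,\cdot),\gamma\ra^2\,dx\le\sigma_2\int\Big(c\sigma_2\|h(x,\cdot)\|_2^2+\rho^2\Big(\int h(x,y)\,dy\Big)^2\Big)dx .
\]

For general $h$ apply these bounds to $h_j:=h\,1_{\{|h|,|x|,|y|\le j\}}$. By \eqref{palm}, $P_{h_j}\to P_h$ in $L^1$. Under the hypotheses of \eqref{pb}, the function $\int|h(\cdot,y)|\,dy$ is square integrable, so $\int h_j(\cdot,y)\,dy\to\int h(\cdot,y)\,dy$ in $L^2(\R^d)$. Fatou's lemma completes the proof. \epf

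\end{document}
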